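\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Met}{\mathit{Met}}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{$H^{s}$-type distances on the moduli space of Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mio has recently shown that the $L^{2}$ distance between isometry classes of
Riemannian metrics on a closed manifold depends on their volumes alone. We
determine which Sobolev metrics do better. In every dimension $n\geq2$, the
$H^{s}$ distance separates isometry classes if and only if $s>1/2$. For
$s\leq1/2$ it equals $\frac{4}{\sqrt{n}}$ times the difference of the square
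roots of the volumes. The same construction disproves the conjecture of Bauer,
Michor and Vialard that the Wasserstein--Ebin distance is nondegenerate: it
equals the Wasserstein--Fisher--Rao distance between the volume densities.
\end{abstract}

\section{Introduction}

This paper is concerned with measuring the difference between two Riemannian
geometries on a closed manifold $M$ of dimension $n$. The problem arises in
shape analysis, where an object is described by its intrinsic metric, and in
general relativity, where the space of geometries is called superspace. The
natural approach is to put a diffeomorphism-invariant Riemannian metric on the
space of all metrics on $M$ and to pass to the quotient. The simplest choice is
the $L^{2}$ metric of Ebin [9]. Clarke proved that its distance separates
metrics [6], and asked whether it separates their orbits [8, \S 6]. Mio [13]
has just shown that it does not: two orbits of the same volume are at distance
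zero. The standard stronger choices are the Sobolev metrics $H^{s}$, introduced
by Bauer, Harms and Michor [3] and extended to fractional orders in [2]. We
know of no answer to Clarke's question for these metrics. The Sobolev embedding
theorem suggests a positive answer when $s>n/2$, but it says nothing about
lower orders, and in particular nothing about $H^{1}$.

We answer the question for every $s\geq0$ and every $n\geq2$. In \S 3 we
compute the distance between orbits when $s\leq1/2$, and find that it still
sees only the volume. In \S 4 we prove that it separates orbits when $s>1/2$.
For $s<n/2$ this happens even though every ball contains geometries of
arbitrarily large diameter. The threshold $1/2$ is the one found for the
diffeomorphism group of the circle in [1]. For diffeomorphism groups in higher
dimensions, Jerrard and Maor [11] showed that the threshold rises to $1$; here
it does not depend on the dimension. In \S 5 we turn to the Wasserstein--Ebin
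metric of Bauer, Michor and Vialard, who conjecture that its distance is
nondegenerate [4, \S 1.2]. We compute this distance and show that the
conjecture is false.

The method of \S 3 parallels that of Shah's paper [16] on conformal $H^{0}$ metrics
for planar curves. Shah bounds the length of a path from below by the
Cauchy--Schwarz inequality. He then cuts the deformation into small steps and
prepares each step with the saw-teeth of Michor and Mumford [12]. The teeth add
length at negligible cost and make the inequality sharp. We put an analogue of such teeth on
thin walls in $M$, so that the regions between the walls can be scaled
independently. To pass from there to the quotient we follow Mio's plan, which
is to match two metrics on most of the volume and to dispose of the remainder
by an estimate of Clarke [7]. The walls are what extend that estimate from
$s=0$ to $s=1/2$.

\section{The Framework}

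Throughout, $M$ is a closed connected smooth manifold of dimension $n\geq2$,
and $\Met(M)$ is the space of smooth Riemannian metrics on $M$. A tangent
vector at $g$ is a smooth symmetric $2$-tensor $h$, with pointwise norm
$|h|_{g}^{2}=\tr(g^{-1}hg^{-1}h)$. We write $\vol(g)$ for the volume density,
$V_{g}(E)$ for the volume of a set $E$, and $V(g)=V_{g}(M)$. Let
$P_{g}=1+\nabla^{\ast}\nabla$, where $\nabla$ is the Levi-Civita connection of
$g$. For $s\geq0$, the $H^{s}$ metric of [2,3] is
\begin{equation}
\|h\|_{s,g}^{2}=\int_{M}\langle P_{g}^{s}h,h\rangle_{g}\vol(g).
\end{equation}
Ebin's metric is the case $s=0$. A piecewise smooth path $g_{t}$,
$0\leq t\leq1$, has length
\[
L_{s}=\int_{0}^{1}\|\partial_{t}g_{t}\|_{s,g_{t}}\,dt,
\]
and $d_{s}(g_{0},g_{1})$ is the infimum of the lengths of the paths from
$g_{0}$ to $g_{1}$. It is invariant under $\Diff(M)$. On the moduli space
$\Met(M)/\Diff(M)$ it induces the pseudometric
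\begin{equation}
\dist_{s}(g_{0},g_{1})=\inf_{\phi\in\Diff(M)}d_{s}(g_{0},\phi^{\ast}g_{1}).
\end{equation}

We record the properties of the norms that will be used. They are nondecreasing
in $s$, and hence so are $d_{s}$ and $\dist_{s}$. For an integer $m$, the norm
$\|h\|_{m,g}$ depends on $g$ only near the support of $h$, and
$\|h\|_{1,g}^{2}=\|h\|_{0,g}^{2}+\|\nabla h\|_{0,g}^{2}$. Expansion in
eigentensors of $P_{g}$ and H\"{o}lder's inequality give
\begin{equation}
\|h\|_{s,g}\leq\|h\|_{0,g}^{1-s/m}\,\|h\|_{m,g}^{s/m},\qquad0\leq s\leq m.
\label{interp}
\end{equation}
We use the same notation for the norms of a function $u$. Since $g$ is
parallel,
\[
\|ug\|_{s,g}=\sqrt{n}\,\|u\|_{s,g}.
\]
Expansion in eigenfunctions and the identity
$\int_{0}^{\infty}\lambda(1+\tau^{2}\lambda)^{-1}d\tau=\frac{\pi}{2}\sqrt{\lambda}$
show that
\[
\|u\|_{1/2,g}^{2}=\frac{2}{\pi}\int_{0}^{\infty}\min_{v}\left(
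\|u-v\|_{0,g}^{2}+\tau^{2}\|v\|_{1,g}^{2}\right)\frac{d\tau}{\tau^{2}}.
\]
Replacing $g$ by $e^{2f}g$ multiplies $\vol(g)$ by $e^{nf}$ and
$|dv|_{g}^{2}\vol(g)$ by $e^{(n-2)f}$. Therefore, for a constant $K\geq0$,
\begin{equation}
\|u\|_{1/2,e^{2f}g}\leq e^{nK/2}\|u\|_{1/2,g}\qquad\text{whenever }f\leq K.
\label{compare}
\end{equation}
No lower bound on $f$ and no bound on its derivatives is required.

Finally, square roots of densities form a pre-Hilbert space, and we set
\[
H(g_{0},g_{1})=\frac{4}{\sqrt{n}}\left[\int_{M}\left(\sqrt{\vol(g_{1})}
-\sqrt{\vol(g_{0})}\right)^{2}\right]^{1/2}.
\]

\section{Bounds on $\dist_{s}$ when $s\leq1/2$}

Up to and including the order $1/2$, the derivatives in the metric contribute
nothing to the distance between conformal metrics or between orbits.

\begin{theorem}
\label{low}Let $0\leq s\leq1/2$.

(i) For every $g\in\Met(M)$ and $w\in C^{\infty}(M)$,
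\begin{equation}
d_{s}(g,e^{2w}g)=H(g,e^{2w}g).
\end{equation}

(ii) For all $g_{0},g_{1}\in\Met(M)$,
\begin{equation}
\dist_{s}(g_{0},g_{1})=\frac{4}{\sqrt{n}}\left|\sqrt{V(g_{1})}-\sqrt{V(g_{0})}\right|.
\end{equation}
The same formula holds if only diffeomorphisms isotopic to the identity are
allowed.
\end{theorem}

Part (ii) with $s=0$ is Mio's theorem [13]. The proof occupies six lemmas. The
first is Clarke's estimate for the square root of the volume [6].

\begin{lemma}
\label{lower}For every $s\geq0$,
\[
d_{s}(g_{0},g_{1})\geq H(g_{0},g_{1})\geq\frac{4}{\sqrt{n}}
\left|\sqrt{V(g_{1})}-\sqrt{V(g_{0})}\right|.
\]
\end{lemma}

\textbf{Proof: }Along a path with velocity $h_{t}$ we have
$\partial_{t}\sqrt{\vol(g_{t})}=\frac{1}{4}\tr(g_{t}^{-1}h_{t})\sqrt{\vol(g_{t})}$.
By Cauchy--Schwarz, $|\tr(g^{-1}h)|\leq\sqrt{n}\,|h|_{g}$. Hence
\begin{equation}
H(g_{0},g_{1})\leq\frac{1}{\sqrt{n}}\int_{0}^{1}\|\tr(g_{t}^{-1}h_{t})\|_{0,g_{t}}\,dt
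\leq L_{0}\leq L_{s}.\label{chain}
\end{equation}
The second inequality of the lemma is the triangle inequality in $L^{2}$. Q.E.D.

\medskip

For (\ref{chain}) to be sharp when $s>0$, the velocity should have the form
$ug$ with $u$ constant. A piecewise constant $u$ would serve as well if its
jumps cost nothing. A jump is cheap when it is spread along a long thin neck.
We therefore shrink the metric on a thin wall around each jump, and then
lengthen the wall by means of teeth. Once the wall is small enough, the teeth
may be grown at no cost. The restriction $s\leq1/2$ is needed to shrink the
wall.

\medskip

\textbf{Thin Walls}

\begin{lemma}
\label{scale}Let $g,g'$ agree outside a compact subset of an open set $U$.
There is a constant $C=C(g,g')$ such that, if $p\in C^{\infty}(M)$ equals a
constant $a\geq0$ on $U$, then
\[
d_{1/2}(e^{-2p}g,e^{-2p}g')\leq Ce^{-(n-1)a/2}.
\]
\end{lemma}

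\textbf{Proof: }The velocity $h$ of the path $g_{t}=e^{-2p}((1-t)g+tg')$ is
supported in $U$, where the conformal factor is constant. Thus
$\|h\|_{0,g_{t}}^{2}\leq Ce^{-na}$ and $\|h\|_{1,g_{t}}^{2}\leq Ce^{-(n-2)a}$.
Apply (\ref{interp}). Q.E.D.

\medskip

Fix $g\in\Met(M)$ and $w\in C^{\infty}(M)$. Given a nonempty finite set
$Z\subset\mathbb{R}$ of regular values of $w$, let $y(x)$ be the distance from
$w(x)$ to $Z$, and let $U_{r}=\{y<r\}$. These sets are the walls.

\begin{lemma}
\label{wall}For every $\epsilon>0$ there are $\delta>0$ and smooth functions
$p_{j}\geq0$, $j=0,1,2,\dots$, such that $p_{j}$ equals a constant $\geq j$ on
$U_{\delta}$ and
\[
d_{1/2}(g',e^{-2p_{j}}g')\leq\epsilon
\]
for all $j$, both for $g'=g$ and for $g'=e^{2w}g$.
\end{lemma}

\textbf{Proof: }In this proof, constants $C$ depend only on $g$, $w$ and $Z$.
Since $Z$ consists of regular values, $V_{g}(U_{r})\leq Cr$ for small $r$.

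Let $\beta$ be a smooth function with values in $[0,1]$, equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$. For small $r$, the function
$\chi_{r}=\beta(y/r)$ is smooth, and
\[
\|\chi_{r}\|_{0,g}^{2}\leq Cr,\qquad\|\chi_{r}\|_{1,g}^{2}\leq C/r.
\]
By (\ref{interp}), the $\chi_{r}$ are bounded in the Hilbert space
$H^{1/2}(M,g)$. They tend to $0$ in $L^{2}$ as $r\rightarrow0$, hence weakly in
$H^{1/2}$. By Mazur's lemma, they have finite convex combinations of
arbitrarily small norm.

Let $T>0$. Choose such a combination $\chi$ with
$T\|\chi\|_{1/2,g}\leq e^{-T/2}$, and choose $\delta<1$ so small that $\chi=1$
on $U_{2\delta}$ and $V_{g}(U_{2\delta})\leq C\delta$. Put $p_{0}=T\chi$. By
(\ref{compare}), the path $e^{-2tp_{0}}g'$ has length at most $Ce^{-T/2}$.

We must now continue to shrink while keeping $\delta$ fixed. Put
$\delta_{j}=\delta(1+1/j)$ for $j\geq1$. Choose smooth functions $\psi_{j}$
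with values in $[0,1]$ such that
\[
\psi_{j}=1\text{ on }U_{\delta_{j+1}},\qquad
\operatorname{supp}\psi_{j}\subset U_{\delta_{j}},\qquad
|d\psi_{j}|_{g}\leq Cj^{2}/\delta.
\]
Let $p_{j}=p_{0}+\psi_{1}+\dots+\psi_{j}$. Then $p_{j}=T+j$ on
$U_{\delta_{j+1}}\supset U_{\delta}$, and $p_{j-1}=T+j-1$ on the support of
$\psi_{j}$. The path $g_{t}=e^{-2(p_{j-1}+t\psi_{j})}g'$ has velocity
$-2\psi_{j}g_{t}$, and
\[
\|\psi_{j}\|_{0,g_{t}}^{2}\leq C\delta e^{-n(T+j)},\qquad
\|\psi_{j}\|_{1,g_{t}}^{2}\leq Cj^{4}\delta^{-1}e^{-(n-2)(T+j)}.
\]
In (\ref{interp}) the powers of $\delta$ cancel, so the length of this path is
at most $Cje^{-(n-1)(T+j)/2}$. Summing over $j$, we get
$d_{1/2}(g',e^{-2p_{j}}g')\leq Ce^{-T/2}$ for all $j$. Take $T$ large. Q.E.D.

\begin{lemma}
\label{teeth}$d_{1/2}(g,e^{2w}g)\leq H(g,e^{2w}g)$.
\end{lemma}

\textbf{Proof: }In this proof, constants $C$ depend only on $g$ and $w$. Let
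$0<\epsilon<1$. By Sard's theorem, choose regular values
$Z=\{b_{1}<\dots<b_{N}\}$ with $b_{1}<\min w$, $b_{N}>\max w$ and
$b_{i+1}-b_{i}\leq\epsilon$. Take $\delta$ and $p_{j}$ from Lemma \ref{wall}.
Decreasing $\delta$, we may assume that $2\delta<b_{i+1}-b_{i}$ for all $i$.

Let $S$ be a smooth nondecreasing staircase function which equals $b_{i}$ on
$[b_{i}+\delta/2,\,b_{i+1}-\delta/2]$ for $1\leq i<N$, and is constant to the
left of the first of these intervals and to the right of the last. Put
$v=S(w)$. Then $|v-w|\leq2\epsilon$, and $dv=0$ outside $U_{\delta/2}$.

\paragraph{The teeth:}

Let $\zeta$ be a smooth function on $M$ with values in $[0,1]$, supported in
$U_{\delta}$ and equal to $1$ on $U_{\delta/2}$. Define
\[
g^{\Lambda}=g+\Lambda^{2}\zeta\,dw\otimes dw,\qquad
\sigma=\sqrt{1+\Lambda^{2}\zeta|dw|_{g}^{2}}.
\]
On $U_{\delta/2}$, this is the metric induced on the graph of a saw-tooth
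function of $w$ with slopes $\pm\Lambda$. We have
$\vol(g^{\Lambda})=\sigma\vol(g)$ and $|dw|_{g^{\Lambda}}=|dw|_{g}/\sigma$.
Consequently $\|dw\|_{0,g^{\Lambda}}\leq\|dw\|_{0,g}$, and
\[
\|dv\|_{0,g^{\Lambda}}^{2}=\int_{U_{\delta/2}}\frac{S'(w)^{2}|dw|_{g}^{2}}{\sigma}\vol(g)
\leq\frac{1}{\Lambda}\int_{M}S'(w)^{2}|dw|_{g}\vol(g).
\]
Fix $\Lambda$ so that the right-hand side is at most $\epsilon^{2}$.

Now put $\hat{g}=e^{-2p_{j}}g^{\Lambda}$. For large $j$ we have
$e^{-np_{j}}\sigma\leq1$ everywhere, because $\sigma=1$ outside $U_{\delta}$.
Since $p_{j}\geq0$ and $n\geq2$, the factor $e^{-2p_{j}}$ does not increase
Dirichlet integrals. Thus
\begin{equation}
\vol(\hat{g})\leq\vol(g),\qquad\|dv\|_{0,\hat{g}}\leq\epsilon,\qquad
\|dw\|_{0,\hat{g}}\leq C.\label{hat}
\end{equation}
Apply Lemma \ref{scale} to the pairs $g,g^{\Lambda}$ and
$e^{2w}g,e^{2w}g^{\Lambda}$, and combine it with Lemma \ref{wall}. For large
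$j$, this gives
\begin{equation}
d_{1/2}(g,\hat{g})\leq2\epsilon,\qquad d_{1/2}(e^{2w}g,e^{2w}\hat{g})\leq2\epsilon.
\label{ends}
\end{equation}
Fix such a $j$.

\paragraph{Estimates from $\hat{g}$ to $e^{2v}\hat{g}$:}

Let $g_{t}=q_{t}^{4/n}\hat{g}$, where $q_{t}=1-t+te^{nv/2}$. The velocity is
$u_{t}g_{t}$ with $u_{t}=\frac{4}{n}(e^{nv/2}-1)/q_{t}$, and
$\vol(g_{t})=q_{t}^{2}\vol(\hat{g})$. Since $|v|\leq C$, the function $q_{t}$
lies between two positive constants, and
$|du_{t}|_{\hat{g}}\leq C|dv|_{\hat{g}}$. By (\ref{hat}),
\begin{align*}
\|u_{t}g_{t}\|_{1/2,g_{t}} & \leq\sqrt{n}\,\|u_{t}\|_{0,g_{t}}+\sqrt{n}\,\|du_{t}\|_{0,g_{t}}\\
& \leq\frac{4}{\sqrt{n}}\|e^{nv/2}-1\|_{0,g}+C\epsilon\;\leq\;H(g,e^{2w}g)+C\epsilon.
\end{align*}

\paragraph{Estimates from $e^{2v}\hat{g}$ to $e^{2w}\hat{g}$:}

Let $g_{t}=e^{2v+2t(w-v)}\hat{g}$, whose velocity is $2(w-v)g_{t}$. By
(\ref{hat}), $\|w-v\|_{0,g_{t}}\leq C\epsilon$ and $\|w-v\|_{1,g_{t}}\leq C$.
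By (\ref{interp}), the length of this path is at most $C\sqrt{\epsilon}$.

\medskip

Together with (\ref{ends}), these estimates give
$d_{1/2}(g,e^{2w}g)\leq H(g,e^{2w}g)+C\sqrt{\epsilon}$. Let
$\epsilon\rightarrow0$. Q.E.D.

\medskip

For $d_{0}$, the next lemma is Clarke's estimate [7, Proposition 4.1], in the
form given in [13, Lemma 3.4]. With Lemma \ref{teeth} available, the same
three-step path works for $d_{1/2}$. The important feature is that the bound
does not involve the boundary of $E$.

\begin{lemma}
\label{support}If $g=g'$ outside a compact set $E$, then
\[
d_{1/2}(g,g')\leq\frac{4}{\sqrt{n}}\left(\sqrt{V_{g}(E)}+\sqrt{V_{g'}(E)}\right).
\]
\end{lemma}

\textbf{Proof: }Let $U\supset E$ be open, and let $\chi\geq0$ be a smooth
function supported in $U$ and equal to $1$ near $E$. By Lemma \ref{teeth},
$d_{1/2}(g,e^{-2a\chi}g)\leq\frac{4}{\sqrt{n}}\sqrt{V_{g}(U)}$ for every
$a\geq0$, and similarly for $g'$. By Lemma \ref{scale},
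$d_{1/2}(e^{-2a\chi}g,e^{-2a\chi}g')\rightarrow0$ as $a\rightarrow\infty$. Add
the three estimates and let $U$ decrease to $E$. Q.E.D.

\medskip

\textbf{Saw-tooth Shears}

We next match two metrics on most of $M$. Mio does this with an isotopy theorem
for disks. We use teeth a second time, in the manner of the laminates of convex
integration. This keeps the isotopy short, which is needed in \S 5. Speeds are
measured in a fixed background metric on $M$.

\begin{lemma}
\label{shear}Suppose that $\vol(g_{0})=\vol(g_{1})$. For every $\epsilon>0$
there is a piecewise smooth isotopy $\phi_{t}$, with $\phi_{0}$ the identity,
such that
\[
\int_{0}^{1}\max_{M}|\partial_{t}\phi_{t}|\,dt<\epsilon,\qquad
d_{1/2}(g_{0},\phi_{1}^{\ast}g_{1})<\epsilon.
\]
\end{lemma}

\textbf{Proof: }Let $V=V(g_{0})$ and $0<\eta<1$. Choose finitely many disjoint
closed coordinate cubes whose complement has volume less than $\eta$. Divide
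each of them into $N^{n}$ congruent cubes $Q$. Let $x_{Q}$ be the center of
$Q$, and let $Q'$ be the concentric open cube whose side is $1-\eta$ times that
of $Q$. By rescaling one fixed cutoff function, choose $\theta_{Q}$ with values
in $[0,1]$, supported in the interior of $Q$ and equal to $1$ on $Q'$. Freeze
the coefficients of the metrics by setting
\[
\bar{g}_{i}=g_{i}+\sum_{Q}\theta_{Q}\,\left(g_{i}(x_{Q})-g_{i}\right),\qquad i=0,1.
\]
As $N\rightarrow\infty$ with $\eta$ fixed, $\bar{g}_{i}-g_{i}$ is $O(1/N)$ and
its first derivatives are $O(1)$. The linear path and (\ref{interp}) give
$d_{1/2}(g_{i},\bar{g}_{i})=O(N^{-1/2})$. Since $1-(1-\eta)^{n}\leq n\eta$, we
may fix $N$ so that
\begin{equation}
\begin{gathered}
d_{1/2}(g_{i},\bar{g}_{i})<\eta,\qquad|V(\bar{g}_{1})-V(\bar{g}_{0})|<\eta,\\
V_{\bar{g}_{0}}\left(M\setminus\textstyle\bigcup Q'\right)<(2+nV)\eta.
\end{gathered}
\label{frozen}
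\end{equation}

On a cube $Q'$, the metrics $\bar{g}_{0},\bar{g}_{1}$ are constant matrices
$G_{0},G_{1}$ with the same determinant. The matrix
$B=G_{1}^{-1/2}G_{0}^{1/2}$ has determinant $1$ and satisfies
$B^{T}G_{1}B=G_{0}$. Write $B=B_{k}\cdots B_{1}$ as a product of elementary
shears.

Consider one factor $B_{l}x=x+ax_{j}e_{i}$, where $i\neq j$, and let
$\kappa>0$. Take $\theta\in C_{c}^{\infty}(Q')$ equal to $1$ on an open set of
nearly full measure. Take a smooth periodic saw-tooth $f$ with $f'=a$ on an
open set which fills nearly the whole period. Define
\[
\Phi_{t}^{l}(x)=x+\frac{t}{m}\,\theta(x)f(mx_{j})\,e_{i},\qquad0\leq t\leq1.
\]
Only the coordinate $x_{i}$ is changed. Its derivative in the direction $e_{i}$
is $1+\frac{t}{m}f(mx_{j})\partial_{i}\theta$, which is also the Jacobian, and
which is at least $1/2$ for large $m$. Hence $\Phi_{t}^{l}$ is a compactly
supported isotopy of $Q'$, with speed $O(1/m)$. For suitable $\theta$ and $f$
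and all large $m$, the derivative of $\Phi_{1}^{l}$ equals $B_{l}$ on an open
set whose complement in $Q'$ has Lebesgue measure less than $\kappa$. By the
chain rule and the lower bound on the Jacobians,
$\Phi_{1}^{k}\circ\dots\circ\Phi_{1}^{1}$ has derivative $B$ on an open set
whose complement in $Q'$ has measure less than $2^{k}\kappa$. On that open set
it pulls $\bar{g}_{1}$ back to $\bar{g}_{0}$.

Perform these finitely many isotopies in succession, in all the cubes, and call
the result $\phi_{t}$. If $\kappa$ is small, then
$\phi_{1}^{\ast}\bar{g}_{1}=\bar{g}_{0}$ outside a compact set $E$ with
$V_{\bar{g}_{0}}(E)<(3+nV)\eta$. Since the two metrics agree off $E$,
\[
V_{\phi_{1}^{\ast}\bar{g}_{1}}(E)=V(\bar{g}_{1})-V(\bar{g}_{0})+V_{\bar{g}_{0}}(E)<(4+nV)\eta.
\]
Lemma \ref{support}, (\ref{frozen}) and the invariance of $d_{1/2}$ now give
\[
d_{1/2}(g_{0},\phi_{1}^{\ast}g_{1})\leq2\eta+\frac{8}{\sqrt{n}}\sqrt{(4+nV)\eta}.
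\]
This is less than $\epsilon$ if $\eta$ was chosen small. The frequency $m$ is
chosen last, and makes the integral of the speed less than $\epsilon$. Q.E.D.

\medskip

\textbf{Proof of the theorem: }Both lower bounds are in Lemma \ref{lower}.
Since $d_{s}\leq d_{1/2}$, Lemma \ref{teeth} completes (i). For (ii), choose
the constant $c$ so that $V(cg_{0})=V(g_{1})$. By (i),
\[
d_{s}(g_{0},cg_{0})=\frac{4}{\sqrt{n}}\left|\sqrt{V(g_{1})}-\sqrt{V(g_{0})}\right|.
\]
By Moser's theorem [14], two smooth positive densities on $M$ with the same
integral differ by a diffeomorphism isotopic to the identity. Thus
$\vol(\psi^{\ast}g_{1})=\vol(cg_{0})$ for such a diffeomorphism $\psi$. Apply
Lemma \ref{shear} to $cg_{0}$ and $\psi^{\ast}g_{1}$. Q.E.D.

\medskip

Shah deduced from his formula that minimal paths of curves have normal speed
independent of the point [16]. The corresponding statement here is the
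following.

\begin{corollary}
(Minimal paths) Let $0<s\leq1/2$. The metrics $g$ and $e^{2w}g$ are joined by a
path of length $d_{s}(g,e^{2w}g)$ if and only if $w$ is constant.
\end{corollary}

\textbf{Proof: }For constant $w$, monotone scaling is minimal. Conversely,
along a minimal path every inequality in (\ref{chain}) is an equality. From
$L_{0}=L_{s}$ we get $P_{g_{t}}h_{t}=h_{t}$, that is, $\nabla h_{t}=0$. Hence
$\tr(g_{t}^{-1}h_{t})$ is constant on $M$, and the volume density changes by a
constant factor. Q.E.D.

\section{Separation of Orbits when $s>1/2$}

Above the order $1/2$, no two distinct geometries are at distance zero.

\begin{theorem}
\label{high}Let $s>1/2$. If $\dist_{s}(g_{0},g_{1})=0$, then
$g_{0}=f^{\ast}g_{1}$ for some $f\in\Diff(M)$. Thus $\dist_{s}$ is a metric on
$\Met(M)/\Diff(M)$. If $M$ is oriented, the same is true for the quotient by
the orientation-preserving diffeomorphisms.
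\end{theorem}

A short path may distort the metric enormously on a small set, and the norm
which measures the path is distorted with it. We therefore work along one
geodesic of $g_{0}$ at a time, and only for as long as the metric along that
geodesic remains comparable to $g_{0}$. The passage from an integral bound to a
statement about almost every curve is in the spirit of Fuglede [10].

Let $D$ be the diameter of $g_{0}$. Let $SM$ be its unit tangent bundle, with
the Liouville probability measure $\nu$. For $\xi\in SM$, let
$\gamma_{\xi}:[0,D]\rightarrow M$ be the geodesic of $g_{0}$ with initial
velocity $\xi$. The geodesic flow preserves $\nu$, so for every Borel function
$F\geq0$ on $M$,
\begin{equation}
\int_{SM}\int_{0}^{D}F(\gamma_{\xi}(r))\,dr\,d\nu(\xi)=\frac{D}{V(g_{0})}\int_{M}F\vol(g_{0}).
\label{liouville}
\end{equation}
For a path $g_{t}$ starting at $g_{0}$, with velocity $h_{t}$, put
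\[
\rho_{t}(x)=\int_{0}^{t}|h_{\tau}(x)|_{g_{\tau}}\,d\tau,\qquad
R(\xi)=\min\Big\{1,\;\max_{\gamma_{\xi}}\rho_{1}\Big\}.
\]
Since $|\partial_{t}\log g_{t}(X,X)|\leq|h_{t}|_{g_{t}}$ for every vector
$X\neq0$,
\begin{equation}
e^{-\rho_{t}}g_{0}\leq g_{t}\leq e^{\rho_{t}}g_{0}.\label{distort}
\end{equation}

\begin{lemma}
\label{lines}If $s>1/2$, there is a constant $C=C(g_{0},s)$ such that every
path starting at $g_{0}$ satisfies
\[
\|R\|_{L^{2}(\nu)}\leq CL_{s}.
\]
\end{lemma}

\textbf{Proof: }Let $\Gamma_{t}$ be the set of $\xi$ such that $\rho_{t}\leq1$
along $\gamma_{\xi}$. Fix $t$. All norms and covariant derivatives of tensors
below are those of $g_{t}$. For a smooth symmetric $2$-tensor $k$, put
$k^{\ast}(\xi)=\max_{\gamma_{\xi}}|k|$.

If $\xi\in\Gamma_{t}$, then $\gamma_{\xi}$ has $g_{t}$-speed at most
$\sqrt{e}$, by (\ref{distort}). The maximum of $|k|^{2}$ along $\gamma_{\xi}$
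is at most its mean plus its total variation, so
\[
k^{\ast}(\xi)^{2}\leq\int_{0}^{D}\left(D^{-1}|k|^{2}+2\sqrt{e}\,|k|\,|\nabla k|\right)
(\gamma_{\xi}(r))\,dr.
\]
These geodesics lie in the set $\{\rho_{t}\leq1\}$, on which
$\vol(g_{0})\leq e^{n/2}\vol(g_{t})$. Apply (\ref{liouville}) to the integrand
multiplied by the indicator function of this set. By Cauchy--Schwarz,
\begin{equation}
\|k^{\ast}\|_{L^{2}(\Gamma_{t},\nu)}^{2}\leq C\|k\|_{0,g_{t}}\|k\|_{1,g_{t}},
\label{trace}
\end{equation}
where $C$ depends only on $g_{0}$.

Write $h_{t}=\sum_{j\geq0}k_{j}$, where $k_{j}$ is the component of $h_{t}$ in
the eigenspaces of $P_{g_{t}}$ with eigenvalues in $[4^{j},4^{j+1})$. The
series converges uniformly because $h_{t}$ and $g_{t}$ are smooth. We have
\[
\|k_{j}\|_{0,g_{t}}\leq2^{-js}\|h_{t}\|_{s,g_{t}},\qquad
\|k_{j}\|_{1,g_{t}}\leq2^{j+1}\|k_{j}\|_{0,g_{t}}.
\]
Since $h_{t}^{\ast}\leq\sum k_{j}^{\ast}$ and $s>1/2$, (\ref{trace}) gives
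\begin{equation}
\|h_{t}^{\ast}\|_{L^{2}(\Gamma_{t},\nu)}\leq C\sum_{j\geq0}2^{j(1/2-s)}\|h_{t}\|_{s,g_{t}}
\leq C(g_{0},s)\|h_{t}\|_{s,g_{t}}.\label{maximal}
\end{equation}

For a fixed $\xi$, the function $t\mapsto\max_{\gamma_{\xi}}\rho_{t}$ is
continuous and nondecreasing. So the times at which $\xi\in\Gamma_{t}$ form an
interval $[0,t_{\xi}]$, and
\[
R(\xi)=\max_{\gamma_{\xi}}\rho_{t_{\xi}}\leq\int_{0}^{1}\mathbf{1}_{\Gamma_{t}}(\xi)\,
h_{t}^{\ast}(\xi)\,dt.
\]
Minkowski's inequality and (\ref{maximal}) finish the proof. Q.E.D.

\medskip

\textbf{Proof of the theorem: }Let $\ell_{0},\ell_{1}$ be the distance
functions of $g_{0},g_{1}$ on $M$. Choose diffeomorphisms $\phi_{k}$ and paths
from $g_{0}$ to $\phi_{k}^{\ast}g_{1}$ of length less than $2^{-k}$. By Lemma
\ref{lines}, the corresponding functions $R_{k}$ tend to $0$ outside a null set
$\mathcal{N}\subset SM$.

\paragraph{A limit of the diffeomorphisms:}

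Call a pair of points $(x,x')$ \textit{good} if
\[
\limsup_{k}\ell_{1}(\phi_{k}(x),\phi_{k}(x'))\leq\ell_{0}(x,x').
\]
Every pair has the form $(\gamma_{\xi}(0),\gamma_{\xi}(r))$ with
$r=\ell_{0}(x,x')$. If $R_{k}(\xi)<1$, then by (\ref{distort}) this segment of
$\gamma_{\xi}$ has length at most $e^{R_{k}(\xi)/2}r$ in the metric
$\phi_{k}^{\ast}g_{1}$. Hence the pair is good if $\xi\notin\mathcal{N}$. The
remaining pairs lie in the image of the null set $\mathcal{N}\times[0,D]$ under
a smooth map between manifolds of the same dimension $2n$. So almost every pair
is good.

By Fubini's theorem, we may choose inductively a dense sequence $x_{i}$ such
that every pair $(x_{i},x_{j})$ is good, and $(x_{i},x)$ is good for almost
every $x$. Pass to a subsequence along which each $\phi_{k}(x_{i})$ converges,
and call the limit $f(x_{i})$. Then $f$ extends to a $1$-Lipschitz map
$(M,\ell_{0})\rightarrow(M,\ell_{1})$. For almost every $x$ and all $i$,
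\[
\limsup_{k}\ell_{1}(\phi_{k}(x),f(x))\leq2\ell_{0}(x,x_{i}).
\]
Therefore $\phi_{k}\rightarrow f$ almost everywhere.

\paragraph{The limit is an isometry:}

By Lemma \ref{lower}, $H(g_{0},\phi_{k}^{\ast}g_{1})\rightarrow0$, so
$\vol(\phi_{k}^{\ast}g_{1})\rightarrow\vol(g_{0})$ in $L^{1}$. For every
continuous function $F$,
\[
\int_{M}F\vol(g_{1})=\int_{M}(F\circ\phi_{k})\vol(\phi_{k}^{\ast}g_{1})
\longrightarrow\int_{M}(F\circ f)\vol(g_{0}).
\]
Thus the compact set $f(M)$ has full measure, and $f$ is onto. Exchanging the
two metrics, we also get a $1$-Lipschitz map $\tilde{f}$ from $(M,\ell_{1})$
onto $(M,\ell_{0})$. A $1$-Lipschitz map of a compact metric space onto itself
is an isometry [5, Theorem 1.6.15]. So $\tilde{f}\circ f$ preserves distances,
and hence so does $f$. By the theorem of Myers and Steenrod [15], a
distance-preserving bijection between Riemannian manifolds is a smooth
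isometry. Thus $f\in\Diff(M)$ and $f^{\ast}g_{1}=g_{0}$.

\paragraph{Orientation:}

Suppose that the $\phi_{k}$ preserve an orientation. Embed $(M,g_{1})$
isometrically in a Euclidean space. For almost every $\xi$, the curves
$\phi_{k}\circ\gamma_{\xi}$ have speed at most $1+o(1)$, and by
(\ref{liouville}) they converge almost everywhere to the unit speed curve
$f\circ\gamma_{\xi}$. Their derivatives therefore converge weakly in
$L^{2}(0,D)$, and the bound on the speed makes the convergence strong. By the
invariance of $\nu$, $d\phi_{k}\rightarrow df$ in measure on $SM$. Along a
subsequence, there is then a point $x$ at which $\phi_{k}(x)\rightarrow f(x)$
and $d\phi_{k}\rightarrow df$ in almost every direction, hence as linear maps.
So $f$ preserves the orientation. Q.E.D.

\medskip

Conformal factors depending on the volume, considered in [3], play the role of
Shah's factors depending on the length. They do not move the threshold.

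\begin{corollary}
Let $\varphi$ be a smooth positive function on $(0,\infty)$. The distance of
the metric $\varphi(V(g))\|h\|_{s,g}^{2}$ separates orbits if $s>1/2$. If
$0\leq s\leq1/2$, the distance between the orbits of $g_{0}$ and $g_{1}$ is
\[
\frac{2}{\sqrt{n}}\left|\int_{V(g_{0})}^{V(g_{1})}\sqrt{\varphi(V)/V}\,dV\right|.
\]
\end{corollary}

\textbf{Proof: }We have $|\partial_{t}V|\leq\frac{1}{2}\sqrt{nV}\,\|h_{t}\|_{0,g_{t}}$.
So the displayed expression is a lower bound for every $s$, and it is attained
by scaling. In particular, a path from $g_{0}$ which is short for either the
weighted or the unweighted metric keeps its volume near $V(g_{0})$, and its two
lengths are then comparable. Hence the same pairs of orbits are at distance
zero for the two metrics. Apply Theorems \ref{low} and \ref{high}. Q.E.D.

\medskip

Below the order $n/2$, Theorem \ref{high} cannot be obtained by comparison with
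the Gromov--Hausdorff distance.

\begin{proposition}
If $0\leq s<n/2$, every $d_{s}$-ball of positive radius contains metrics of
arbitrarily large diameter.
\end{proposition}

\textbf{Proof: }Let $g$ be the center of the ball. Fix a metric $g_{\ast}$ on
$\mathbb{R}^{n}$ for which an annulus in the unit ball is isometric to
$S^{n-1}\times[0,1]$. Fix a compactly supported cutoff function $\theta$ with
values in $[0,1]$, equal to $1$ on the unit ball. In a chart on $M$, and for
small $r$, consider the path with coefficients
\[
g_{t}(x)=g(x)+t\,\theta(x/r)\left(g_{\ast}(x/r)-g(x)\right).
\]
These are uniformly positive, and their derivatives of order $k$ are
$O(r^{-k})$. The velocity satisfies $\|h\|_{0,g_{t}}^{2}\leq Cr^{n}$ and
$\|h\|_{n,g_{t}}^{2}\leq Cr^{-n}$. By (\ref{interp}) with $m=n$, the length is
at most $Cr^{n/2-s}$. The final metric contains a round cylinder of radius $r$
and length $r$.

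A cylinder of radius $r$ and length $\ell$, with axial coordinate $z$, is
doubled in length by replacing $dz$ with $\omega=(1+t\beta(z/\ell))dz$,
$0\leq t\leq1$. Here $\beta\geq0$ is a fixed smooth function of integral $1$,
supported in $(0,1)$. The form $\omega$ is parallel, and the velocity is
$h=2\beta(1+t\beta)^{-1}\omega\otimes\omega$. Its covariant derivatives of
order $k$ are $O(\ell^{-k})$, so by (\ref{interp}),
\[
\|h\|_{s,g_{t}}^{2}\leq Cr^{n-1}(\ell+\ell^{1-2s}).
\]
For $r\leq\ell\leq K$, this is at most $C_{K}(r^{n-1}+r^{n-2s})$. After
$O(\log(1/r))$ doublings the cylinder has length at least $K$, and the diameter
is at least $K/2$. For fixed $K$, the total length of the path tends to $0$
with $r$. Q.E.D.

\section{The Wasserstein--Ebin Distance}

Fix a background metric on $M$ and a constant $A>0$. In the Wasserstein--Ebin
geometry of [4], a metric is transported by a vector field $X_{t}$ and modified
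by a source $h_{t}$:
\[
\partial_{t}g_{t}=-\mathcal{L}_{X_{t}}g_{t}+h_{t}.
\]
The distance $d_{WE}(g_{0},g_{1})$ is the infimum, over piecewise smooth such
evolutions from $g_{0}$ to $g_{1}$, of
\begin{equation}
\int_{0}^{1}\left[\int_{M}|X_{t}|^{2}\vol(g_{t})+\frac{nA}{4}\|h_{t}\|_{0,g_{t}}^{2}
\right]^{1/2}dt,\label{we}
\end{equation}
where $|X_{t}|$ is measured in the background metric. The
Wasserstein--Fisher--Rao distance $d_{WFR}$ between smooth positive densities
is defined in the same way, with the evolution and the length
\begin{equation}
\partial_{t}\mu_{t}=-\mathcal{L}_{X_{t}}\mu_{t}+f_{t}\mu_{t},\qquad
\int_{0}^{1}\left[\int_{M}\left(|X_{t}|^{2}+Af_{t}^{2}\right)\mu_{t}\right]^{1/2}dt.
\label{wfr}
\end{equation}
Bauer, Michor and Vialard show that $g\mapsto\vol(g)$ is a Riemannian
submersion. They deduce that $d_{WE}$ separates metrics with different volume
densities, and conjecture that it separates all metrics. In fact it separates
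no others.

\begin{theorem}
For all $g_{0},g_{1}\in\Met(M)$,
\begin{equation}
d_{WE}(g_{0},g_{1})=d_{WFR}(\vol(g_{0}),\vol(g_{1})).
\end{equation}
In particular, any two metrics with the same volume density are at distance
zero. This last assertion remains true if the norm $\|h_{t}\|_{0,g_{t}}$ in
(\ref{we}) is replaced by $\|h_{t}\|_{s,g_{t}}$ with $0\leq s\leq1/2$.
\end{theorem}

\textbf{Proof: }Suppose first that $\vol(g_{0})=\vol(g_{1})$, and take
$\phi_{t}$ from Lemma \ref{shear}. Go from $g_{0}$ to $\phi_{1}^{\ast}g_{1}$
with $X_{t}=0$. For any $s\leq1/2$, this can be done with length less than
$\frac{1}{2}\sqrt{nA}\,\epsilon$. Continue to $g_{1}$ along the path
$(\phi_{t})_{\ast}\phi_{1}^{\ast}g_{1}$. Here
$X_{t}=\partial_{t}\phi_{t}\circ\phi_{t}^{-1}$ and $h_{t}=0$, and the total
volume is constant. So this part has length at most $\epsilon\sqrt{V(g_{1})}$.
Letting $\epsilon\rightarrow0$, we see that the distance is zero.

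The rest is the submersion property from [4], whose proof we recall. An
evolution of metrics gives an evolution of the densities
$\mu_{t}=\vol(g_{t})$, with $f_{t}=\frac{1}{2}\tr(g_{t}^{-1}h_{t})$. Since
$f_{t}^{2}\leq\frac{n}{4}|h_{t}|_{g_{t}}^{2}$, we get $d_{WE}\geq d_{WFR}$.
Conversely, let $(\mu_{t},X_{t},f_{t})$ be an evolution from $\vol(g_{0})$ to
$\vol(g_{1})$. Integrating along the flow of $X_{t}$, solve
\[
\partial_{t}\tilde{g}_{t}=-\mathcal{L}_{X_{t}}\tilde{g}_{t}+\frac{2}{n}f_{t}\tilde{g}_{t},
\qquad\tilde{g}_{0}=g_{0}.
\]
Then $\vol(\tilde{g}_{t})=\mu_{t}$, and the lengths (\ref{we}) and (\ref{wfr})
are equal. The endpoint $\tilde{g}_{1}$ has the same volume density as $g_{1}$,
so $d_{WE}(\tilde{g}_{1},g_{1})=0$ by the first part. Hence
$d_{WE}\leq d_{WFR}$. Q.E.D.

\section{References}

\begin{enumerate}
\item M. Bauer, M. Bruveris, P. Harms and P. Michor, ``Geodesic distance for
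right invariant Sobolev metrics of fractional order on the diffeomorphism
group'', Ann. Global Anal. Geom., 44, pp. 5--21, 2013.

\item M. Bauer, M. Bruveris, P. Harms and P. Michor, ``Smooth perturbations of
the functional calculus and applications to Riemannian geometry on spaces of
metrics'', Comm. Math. Phys., 389, pp. 899--931, 2022.

\item M. Bauer, P. Harms and P. Michor, ``Sobolev metrics on the manifold of
all Riemannian metrics'', J. Differential Geom., 94, pp. 187--208, 2013.

\item M. Bauer, P. Michor and F.-X. Vialard, ``The Wasserstein--Ebin metric: a
geometric lift of unbalanced optimal transport to the space of Riemannian
metrics'', arXiv:2605.27086, 2026.

\item D. Burago, Yu. Burago and S. Ivanov, \textit{A Course in Metric
Geometry}, Amer. Math. Soc., 2001.

\item B. Clarke, ``The metric geometry of the manifold of Riemannian metrics
over a closed manifold'', Calc. Var. Partial Differential Equations, 39,
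pp. 533--545, 2010.

\item B. Clarke, ``The completion of the manifold of Riemannian metrics'',
J. Differential Geom., 93, pp. 203--268, 2013.

\item B. Clarke, ``Geodesics, distance, and the CAT(0) property for the
manifold of Riemannian metrics'', Math. Z., 273, pp. 55--93, 2013.

\item D. Ebin, ``The manifold of Riemannian metrics'', Proc. Sympos. Pure
Math., 15, pp. 11--40, 1970.

\item B. Fuglede, ``Extremal length and functional completion'', Acta Math.,
98, pp. 171--219, 1957.

\item R. Jerrard and C. Maor, ``Vanishing geodesic distance for right-invariant
Sobolev metrics on diffeomorphism groups'', Ann. Global Anal. Geom., 55,
pp. 631--656, 2019.

\item P. Michor and D. Mumford, ``Riemannian geometries on spaces of plane
curves'', J. Eur. Math. Soc., 8, pp. 1--48, 2006.

\item W. Mio, ``The metric quotient of the Ebin distance by diffeomorphisms is
a ray'', arXiv:2612.03599, 2026.

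\item J. Moser, ``On the volume elements on a manifold'', Trans. Amer. Math.
Soc., 120, pp. 286--294, 1965.

\item S. Myers and N. Steenrod, ``The group of isometries of a Riemannian
manifold'', Ann. of Math., 40, pp. 400--416, 1939.

\item J. Shah, ``$H^{0}$-type Riemannian metrics on the space of planar
curves'', arXiv:math/0510192, 2005.
\end{enumerate}

\end{document}
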